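\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
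\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Vanishing coefficients of meromorphic modular forms]{Vanishing Fourier Coefficients of Meromorphic Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the Skolem-Mahler-Lech theorem for modular forms with poles in the upper half-plane. If such a form has level $1$ and its poles are algebraic numbers, then only finitely many of its Fourier coefficients vanish. In higher level, the same holds in odd or non-positive weight on every residue class, to a suitable modulus, on which the form keeps a pole. This fails in weight $2$, where we exhibit a form with poles at CM-points whose coefficients vanish at all powers of $2$. For arbitrary poles we obtain a power-saving bound for the number of vanishing coefficients.
\end{abstract}

\maketitle

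\section{Introduction}

For $k\in\Z$ and $N\in\N$, let $\MM_k(N)$ be the space of meromorphic modular forms of weight $k$ for $\Gamma_1(N)$. Near $i\infty$, every $f\in\MM_k(N)$ has an expansion
$$
f(\tau)=\sum_{n\gg-\infty}a(n)q^n,\qquad q:=e^{2\pi i\tau}.
$$
Hardy and Ramanujan \cite{hr} found an exact formula for $a(n)$ when $f$ is the reciprocal of the Eisenstein series $E_6$. Their work was extended by Petersson \cite{pet}, by Berndt, Bialek, and Yee \cite{bby}, and by Bringmann and Kane \cite{bk}. Forms with poles at CM-points have received particular attention. Examples are the negative discriminant analogues of Zagier's cusp forms studied by Bengoechea \cite{ben} and the magnetic modular forms of Pa\c{s}ol and Zudilin \cite{pz}.

In this paper we ask which of the $a(n)$ vanish. For cusp forms this is Lehmer's problem \cite{leh}. A form with a pole in the upper half-plane $\HH$ behaves more like a rational function of $q$, and for rational functions the answer is the Skolem-Mahler-Lech theorem \cite{bell,lech}: up to a finite set, the indices of the vanishing coefficients make up finitely many arithmetic progressions. To our knowledge, no such theorem was available for modular forms. McGady \cite{mcg} showed that a pole in $\HH$ makes infinitely many coefficients exponentially large. More is known for particular forms. Asai, Kaneko, and Ninomiya \cite{akn} determined the signs of the coefficients of $1/j$, and Heim and Neuhauser \cite{hn} found the main asymptotic terms for $1/E_k$.

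If $f$ has a single highest pole modulo $\Z$, then this pole gives an asymptotic formula for $a(n)$. In general, several poles lie on one horizontal line, and their contributions can cancel on an arithmetic progression. One then has to pass to lower lines, and this process need not stop: for some forms of level $1$, any given number of lines cancel on a suitable progression. Our main task is to bound how far down one has to go.

We mostly work under the following condition on $f$:
\begin{equation}\label{star}
\text{every pole $z\in\HH$ is a CM-point or satisfies $j(z)\notin\Qbar$.}
\end{equation}
This excludes only a countable set of points. By Schneider's theorem \cite{sch}, it holds whenever the poles of $f$ are algebraic numbers.

\begin{theorem}\label{levelone}
Suppose that $f\in\MM_k(1)$ has a pole in $\HH$ and satisfies \eqref{star}. Then $a(n)\neq0$ for all large $n$. If all poles of $f$ in $\HH$ are CM-points and the $a(n)$ are algebraic, then there is a $c>0$ such that, for all large $n$,
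$$
|a(n)|\ge\exp\left(\frac{cn}{\log n}\right).
$$
\end{theorem}

\begin{remark}
The exponent $n/\log n$ is best possible; see the remark after Proposition \ref{cm}.
\end{remark}

Let $j_n$ be the polynomial in $j$ with $j_n(\tau)=q^{-n}+O(q)$, and put $\Theta:=q\frac{d}{dq}$. By \cite{akn}, the series $\sum_{n\ge0}j_n(z)q^n$ is the expansion of the weight $2$ form $-\Theta j(\tau)/(j(\tau)-j(z))$. Theorem \ref{levelone} therefore has the following consequence.

\begin{corollary}
Let $z_1,\dots,z_m\in\HH$ be algebraic numbers which are inequivalent under $\SL_2(\Z)$, and let $c_1,\dots,c_m\in\C$ be not all zero. Then $c_1j_n(z_1)+\dots+c_mj_n(z_m)=0$ for only finitely many $n$.
\end{corollary}

In higher level, the poles can disappear on a residue class. For $M\in\N$ and $r\in\Z$, the series
$$
f_{r,M}(\tau):=\sum_{n\equiv r\ (\mathrm{mod}\ M)}a(n)q^n
$$
is again a meromorphic modular form. We call the class $r\pmod M$ {\it polar} if $f_{r,M}$ has a pole in $\HH$. On the other classes the vanishing question includes Lehmer's problem, so we restrict to polar classes. We write $n_M$ for the largest divisor of $n$ composed of primes dividing $M$.

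\begin{theorem}\label{levelN}
Suppose that $f\in\MM_k(N)$ satisfies \eqref{star}. There is an $M\in\N$ such that the following hold for every polar class $r\pmod M$.
\begin{itemize}
\item[(i)] If $k$ is odd or $k\le0$, then $a(n)\ne0$ for all large $n\equiv r\pmod M$. If in addition all poles of $f$ in $\HH$ are CM-points, then on this class
\begin{equation}\label{asym}
a(n)\sim Cn^{s-1}e^{2\pi ny}\qquad\text{for some $C\in\C^\times$, $s\in\N$, $y>0$.}
\end{equation}
\item[(ii)] If $k$ is even and positive, then $a(n)\neq0$ for all large $n\equiv r\pmod M$ with $n_M\le n^{1/5}$.
\end{itemize}
\end{theorem}

In non-positive weight we obtain the conclusion of the Skolem-Mahler-Lech theorem in its usual form.

\begin{corollary}\label{sml}
Let $k\le0$, and suppose that $f\in\MM_k(N)$ is holomorphic at the cusps and satisfies \eqref{star}. Then $\{n\in\N:a(n)=0\}$ is the union of a finite set and finitely many arithmetic progressions. If all poles of $f$ are CM-points and the $a(n)$ are real, then their signs are eventually periodic.
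\end{corollary}

The corresponding question on signs for theta quotients was raised by Banerjee, Bringmann, Heim, and Kane \cite{bbhk}.

A restriction on $n_M$ in Theorem \ref{levelN} (ii) is necessary. The reason is that a form with poles can be an eigenfunction of Atkin's operator $U_p$. Let $\Delta$ be the normalized cusp form of weight $12$ and $E_2$ the Eisenstein series of weight $2$.

\begin{theorem}\label{example}
Let $u(\tau):=\Delta(2\tau)/\Delta(\tau)$. The form
$$
f(\tau):=\frac{24\,\Theta u(\tau)}{1+47u(\tau)+4096u(\tau)^2}+E_2(\tau)-2E_2(2\tau)=-1-105000q^3+O\left(q^5\right)
$$
lies in $\MM_2(2)$, and all of its poles are CM-points. There is a finite set $Z$ of odd integers with $1\in Z$ such that
$$
\{n\in\N:a(n)=0\}=\{2^\nu m:\nu\ge0,\ m\in Z\}.
$$
For every $M$, each class modulo $M$ which contains a power of $2$ is polar.
\end{theorem}

Our last result needs no hypothesis on the weight or the poles.

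\begin{theorem}\label{general}
For every $f\in\MM_k(N)$ there are $M\in\N$ and $\delta>0$ such that every polar class modulo $M$ contains only $O(X^{1-\delta})$ positive integers $n\le X$ with $a(n)=0$.
\end{theorem}

\begin{remark}
We do not know whether the finiteness statements in Theorems \ref{levelone} and \ref{levelN} hold without \eqref{star}. Our method would need, at the least, that an irrational difference of two poles on one horizontal line cannot be approximated to within $e^{-\varepsilon d}$ by fractions of large denominator $d$. The bound \eqref{liouville} below is much weaker.
\end{remark}

Section \ref{sec2} fixes the notation and expresses $a(n)$ as a sum over horizontal lines. Section \ref{sec3} treats poles at CM-points and contains the proof of Theorem \ref{example}. In Section \ref{sec4} we deal with the other poles and prove Theorems \ref{levelone}, \ref{levelN}, and \ref{general}.

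\section{Notation and Preliminaries}\label{sec2}

\subsection{Conventions}

We put $e(w):=e^{2\pi iw}$ and write points of $\HH$ as $z=x+iy$. Forms in $\MM_k(N)$ are required to be meromorphic at the cusps, so they have finitely many poles modulo $\Gamma_1(N)$. From now on, ``pole'' means a pole in $\HH$. The letters $c$ and $C$ in estimates denote positive constants, which may depend on $f$ and change from line to line.

We have
\begin{equation}\label{sieve}
f_{r,M}(\tau)=\frac1M\sum_{h\ (\mathrm{mod}\ M)}e\left(-\frac{rh}{M}\right)f\left(\tau+\frac hM\right)\in\MM_k\left(NM^2\right).
\end{equation}
If $M\mid M'$, then every polar class modulo $M'$ lies in a polar class modulo $M$, and $n_M\le n_{M'}$. So the conclusions of Theorems \ref{levelN} and \ref{general} persist when $M$ is replaced by a multiple. We use this without further comment.

\subsection{Elliptic expansions and Fourier coefficients}

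Around $z\in\HH$ we expand
$$
f(\tau)=\left(\frac{z-\overline z}{\tau-\overline z}\right)^k\sum_{s\ll\infty}b_s(z)\left(\frac{(\tau-z)(z-\overline z)}{\tau-\overline z}\right)^{-s}.
$$
We only use the functions $b_s$ with $s\ge1$. They are supported on the poles, and almost all of them vanish identically. At a pole of order $s$, the number $b_s(z)$ is the leading Laurent coefficient. The modularity of $f$ gives
\begin{equation}\label{bmod}
b_s(\gamma z)=(cz+d)^{k-2s}b_s(z)\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(N).
\end{equation}
For $y>0$ and $n\in\Z$, define the finite sums
$$
S_s(y,n):=\sum_{x\in\R/\Z}b_s(x+iy)e(-nx).
$$

\begin{lemma}\label{residue}
\begin{itemize}
\item[(i)] If $f$ has no pole with imaginary part $v>0$, then
$$
a(n)=\sum_{y>v}e^{2\pi ny}\sum_{s\ge1}R_s(n,y)S_s(y,n)+\int_{iv}^{iv+1}f(\tau)e(-n\tau)\,d\tau.
$$
The sums are finite, and $R_s(n,y)$ is a polynomial in $n$ of degree $s-1$ with
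$$
R_s(n,y)=\frac{(-2\pi i)^sn^{s-1}}{(s-1)!}\left(1+O\left(\frac1{ny}\right)\right)\qquad\text{for }ny\ge1.
$$
\item[(ii)] The sums $S_s(y,n)$ attached to $f_{r,M}$ agree with those of $f$ for $n\equiv r\pmod M$ and vanish otherwise. The function $b_s$ attached to $f_{r,M}$ is zero if and only if $S_s(y,n)=0$ for all $y>0$ and all $n\equiv r\pmod M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the residue theorem, with
$$
R_s(n,y):=-2\pi i\operatorname{Res}_{w=0}w^{-s}\left(1+\frac{w}{2iy}\right)^{s-k}e(-nw).
$$
Part (ii) follows from \eqref{sieve} and the linear independence of the characters $n\mapsto e(-nx)$.
\end{proof}

\subsection{Rationality}

\begin{lemma}\label{rational}
\begin{itemize}
\item[(i)] Every $f\in\MM_k(N)$ can be written as $A/B(j)$. Here $B$ is a monic polynomial whose roots are $j$-invariants of poles of $f$, and $A$ is a $\C$-linear combination of weakly holomorphic forms in $\MM_k(N)$ with rational coefficients.
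\item[(ii)] Let $h\in\MM_0(N)$ be non-zero with algebraic coefficients, and suppose that $z\in\HH$ is not a pole of $h$. If $j(z)$ is algebraic, then so is $h(z)$. If $h(z)=0$, then $j(z)$ is algebraic.
\end{itemize}
\end{lemma}

\begin{proof}
For suitable $B$ and $m$, the product $B(j)\Delta^mf$ is a holomorphic modular form. Spaces of holomorphic modular forms for $\Gamma_1(N)$ have bases with rational coefficients (\cite{di}, Section 12.3). This gives (i).

The functions $j$ and $h$ are algebraically dependent over $\C$. Comparing Fourier coefficients, we see that $P(j,h)=0$ for some irreducible $P\in\Qbar[X,Y]$. This polynomial is divisible neither by $Y$ nor by any $X-\alpha$, and (ii) follows.
\end{proof}

\subsection{Modular polynomials and linear recurrences}\label{modpol}

Let $\Phi_m\in\Z[X,Y]$ be the $m$-th modular polynomial (\cite{cox}, Section 11). It is monic in $X$, and $\Phi_m(j(z'),j(z))=0$ if and only if $z'=gz$ for a primitive integral matrix $g$ of determinant $m$. If $z$ is not a CM-point, then $z$ and $z'$ determine $g$ up to sign, so this happens for at most one $m$. Translation by a reduced fraction $a/d$ is given by a primitive matrix of determinant $d^2$. Viewing $j$ as a Laurent series in $q$, we thus have
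\begin{equation}\label{root}
\Phi_{d^2}(j(\zeta q),j(q))=0\qquad\text{for every primitive $d$-th root of unity $\zeta$.}
\end{equation}
The degree of $\Phi_m$ in each variable is $\psi(m):=m\prod_{p\mid m}(1+1/p)$. By Cohen \cite{coh}, its coefficients are at most $\exp(O(\psi(m)\log 2m))$ in absolute value.

We use the Skolem-Mahler-Lech theorem \cite{lech} in the following form. Let $\lambda_1,\dots,\lambda_m\in\C^\times$ be such that no quotient of two of them is a root of unity, and let $P_1,\dots,P_m$ be non-zero polynomials. Then $\sum_iP_i(n)\lambda_i^n=0$ for only finitely many $n\in\N$.

\section{Modular Forms with Poles at CM-Points}\label{sec3}

We begin by locating a line whose contribution does not cancel. Let $\kappa\in\Z$, and let $b\colon\HH\to\C$ be supported on finitely many $\Gamma_1(N)$-orbits of CM-points, with $b(\gamma z)=(cz+d)^\kappa b(z)$ for $\gamma\in\Gamma_1(N)$. Put
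$$
S(y,n):=\sum_{x\in\Q/\Z}b(x+iy)e(-nx).
$$
We call a residue class {\it active} if $S(y,n)\neq0$ for some $y>0$ and some $n$ in the class.

\begin{prop}\label{layer}
There are $M\in\N$ and $c>0$ with the following property. For every $n\ge2$ in an active class modulo $M$, there is a $y$ with $S(y,n)\ne0$ and
$$
y\ge\begin{cases}c,&\text{if $\kappa\neq0$,}\\ \dfrac{c}{n_M\log n},&\text{if $\kappa=0$.}\end{cases}
$$
If $N=1$ and $b\ne0$, then every class is active, and $n_M$ may be replaced by $1$.
\end{prop}

The proof splits $S(y,n)$ according to the primes in the denominator of $x$, as one does for Sali\'e sums, and then moves a non-zero piece to other lines by the action of ideles.

A horizontal line contains points of at most one imaginary quadratic field. So we may assume that the support of $b$ lies in one field $K$, of discriminant $D$ and with ring of integers $\OO$. Choose $F\in\N$ such that the lattice $\Z+\Z z$ is stable under $F\OO$ for all $z$ in the support, and put $R:=2|D|FN$. We write points of $K\cap\HH$ as $z=x+\eta$, with $\eta=iy=t\sqrt D$ and $x,t\in\Q$. For $z$ in the support, both $F\sqrt D$ and $F\sqrt Dz$ lie in $\Z+\Z z$. This means that
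\begin{equation}\label{integral}
\frac Ft,\qquad\frac{Fx}{t},\qquad\frac{F(x^2-Dt^2)}{t}\qquad\text{are integers.}
\end{equation}

A {\it marked lattice} is a pair $L=(\Lambda,\lambda)$ of a lattice $\Lambda\subset K$ and a class $\lambda\in\Lambda/N\Lambda$. We set
$$
\beta\big(\omega(\Z+\Z z),\omega\big):=\omega^{-\kappa}b(z)\qquad(\omega\in K^\times,\ z\in K\cap\HH),
$$
and $\beta(L):=0$ for all other $L$. This is well defined by the transformation law of $b$. A marked lattice is determined by its completions at all primes $p$, so the finite ideles of $K$ act on marked lattices. Let $U$ be the group of $u\in\widehat\OO^\times$ with $u\equiv1\pmod{NF}$. It fixes every marked lattice whose underlying lattice is stable under $F\OO$. Hence
\begin{equation}\label{homog}
\beta(\alpha uL)=\alpha^{-\kappa}\beta(L)\qquad(\alpha\in K^\times,\ u\in U).
\end{equation}

\begin{definition}
A prime $p$ is {\it deep} for $\eta=t\sqrt D$ if it splits in $K$ and $|t|_p>|R|_p^{-2}$. An {\it orientation} of $\eta$ is a set $\EE$ consisting of one prime of $K$ above each deep prime.
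\end{definition}

For a split prime $p=\pp\overline\pp$, let $\iota_\pp\colon K\to\Q_p$ be the embedding belonging to $\pp$. We identify $K\otimes\Q_p$ with $\Q_p^2$ by $(\iota_\pp,\iota_{\overline\pp})$. For $h\in\Q_p/\Z_p$, let $L_{\pp,h}$ be the $\Z_p$-lattice spanned by $(0,1)$ and $(1,h)$, marked by $(0,1)$.

\begin{lemma}\label{local}
There is a multiple $M$ of $R$, with the same prime divisors as $R$, such that the following hold.
\begin{itemize}
\item[(i)] Let $b(x+\eta)\ne0$ and let $p$ be not deep. Then $x\in M^{-1}\Z_p$. If $p\nmid M$, then also $t\in\Z_p^\times$.
\item[(ii)] Let $b(x+\eta)\neq0$ and let $p$ be deep. Then $x-\iota_\pp(\eta)\in(2F)^{-1}\Z_p$ for some $\pp\mid p$.
\item[(iii)] Let $p$ be deep, $\pp\mid p$, and $x=\iota_\pp(\eta)+h$ with $h\in(2F)^{-1}\Z_p$. Then $x-\iota_{\overline\pp}(\eta)\notin(2F)^{-1}\Z_p$, and there is a $u\in1+pNF\Z_p$ with
$$
\big(\Z_p+\Z_p(x+\eta),1\big)=\big(2\iota_\pp(\eta)u,1\big)\cdot L_{\pp,h}.
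$$
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{integral} and drop the index $p$ from the absolute value. If $p$ is split and not deep, then $|F|\le|t|\le|R|^{-2}$ and $|x|\le|t/F|$. If $p$ is not split, then the form $x^2-Dt^2$ is anisotropic over $\Q_p$. Therefore $|x^2-Dt^2|\ge c_p\max(|x|,|t|)^2$, with $c_p>0$ and with $c_p=1$ for $p\nmid2D$. This yields $|F|\le|t|$ and $\max(|x|,|t|)\le(c_p|F|)^{-1}$. So (i) holds for a suitable $M$.

Now let $p$ be deep and $\eta_1:=\iota_\pp(\eta)=-\iota_{\overline\pp}(\eta)$, so that $|\eta_1|=|t|$. In the situation of (ii), we have $|x-\eta_1||x+\eta_1|\le|t/F|$. The larger factor is at least $|2t|$, so the smaller one is at most $|2F|^{-1}$.

In (iii) we have $x+\eta=(z_1,h)$ with $z_1:=2\eta_1+h$. Since $p$ is deep,
$$
|z_1|=|2\eta_1|>\left|2F^2N^2\right|^{-1}.
$$
This gives the first claim. It also shows that $1/z_1$ and $h/z_1$ lie in $pNF\Z_p$, so $u:=z_1/(2\eta_1)\in1+pNF\Z_p$. Dividing our marked lattice by $(z_1,1)$, we get the lattice spanned by $(1/z_1,1)$ and $(1,h)$, marked by the first vector. This is $L_{\pp,h}$, because
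$$
(1/z_1,1)-(0,1)=\frac1{z_1}(1,h)-\frac h{z_1}(0,1).\qedhere
$$
\end{proof}

We fix $M$ as in Lemma \ref{local}. By part (i), we only need to consider those $\eta$ for which $t\in\Z_p^\times$ at all primes $p\nmid M$ that are not deep. For such an $\eta$, let $T$ be the set of deep primes dividing $M$, and let $H$ be the group of $h\in M^{-1}\Z/\Z$ with $h\in(2F)^{-1}\Z_p$ for all $p\in T$. Given an orientation $\EE$ and $h\in H$, let $L_{\EE,h}(\eta)$ be the marked lattice whose component at $p$ is
$$
\begin{cases}
L_{\pp,h},&\text{if $p\in T$ and $\pp\in\EE$ lies above $p$,}\\
\big(\Z_p+\Z_p(h+\eta),1\big),&\text{if $p\mid M$ and $p\notin T$,}\\
\OO\otimes\Z_p,&\text{if $p\nmid M$.}
\end{cases}
$$
Let $(2\eta)_\EE$ be the idele which is $2\eta$ at the primes in $\EE$ and $1$ elsewhere. Finally, let $e_p$ be the character of $\Q_p/\Z_p$ which agrees with $e$ on $\Z[1/p]$.

To the pair $(\EE,h)$ we attach the element $x\in\Q/\Z=\bigoplus_p\Q_p/\Z_p$ with components $\iota_\pp(\eta)+h$ for $\pp\in\EE$, and $h$ at all other primes. By Lemma \ref{local}, these $x$ are distinct and include all $x$ with $b(x+\eta)\ne0$. Together with \eqref{homog}, the lemma gives
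\begin{equation}\label{split}
S(y,n)=\sum_\EE C_\EE(\eta,n)\prod_{\pp\in\EE}e_p\big(-n\iota_\pp(\eta)\big),
\end{equation}
where
$$
C_\EE(\eta,n):=\sum_{h\in H}\beta\big((2\eta)_\EE L_{\EE,h}(\eta)\big)e(-nh)
$$
depends on $n$ only modulo $M$.

Suppose that $r\pmod M$ is active. By \eqref{split}, we can fix $\eta_0=iy_0=t_0\sqrt D$ and an orientation $\EE_0$ of $\eta_0$ with $C_{\EE_0}(\eta_0,r)\ne0$. From now on, $T$ is the set attached to $\eta_0$, and $\pp$ is the prime of $\EE_0$ above $p$. Put
$$
\mm:=\prod_{\pp\in\EE_0,\ p\nmid M}\pp^{-\ord_p(t_0)}.
$$
Since ray class groups are finite, there is an $m\in\N$ such that for every $p\in T$ the ideal $\pp^m$ has a generator $\pi_p$ with $\pi_p\equiv1\pmod M$ locally at every prime $\qq\ne\pp$ of $K$ dividing $M$.

\begin{lemma}\label{transport}
There is a non-zero polynomial $G\in\C[(X_p)_{p\in T},Y]$, of degree at most one in each variable, with the following property. Let $\nu_p\ge0$ be integers, and let $\alpha\in K^\times$ be such that $\alpha\equiv1\pmod M$ and $\fl:=\alpha\mm$ is a prime ideal of prime norm $\ell$. Put
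$$
\eta=iy:=\frac{\eta_0}{\Nm(\alpha)\prod_{p\in T}p^{m\nu_p}}.
$$
Then for $n\equiv r\pmod M$ we have $S(y,n)=0$ if and only if $G((\xi_p)_{p\in T},\xi_\ell)=0$, where
$$
\xi_p:=\left(\frac{\overline{\pi_p}}{\pi_p}\right)^{\kappa\nu_p}e_p\big(2n\iota_\pp(\eta)\big),\qquad
\xi_\ell:=\left(\frac{\overline\alpha}{\alpha}\right)^{\kappa}e_\ell\big(2n\iota_\fl(\eta)\big).
$$
\end{lemma}

\begin{proof}
Away from $M$, the rational number $\eta/\sqrt D$ has numerator $1$ and denominator $\ell$. The deep primes of $\eta$ are those in $T\cup\{\ell\}$. For $I\subseteq T\cup\{\ell\}$, let $\EE_I$ be the orientation obtained from $\{\pp:p\in T\}\cup\{\fl\}$ by conjugating the primes above $I$. Let $\rho_I$ be obtained from $\alpha\prod_p\pi_p^{\nu_p}$ by conjugating the corresponding factors. Let $\EE_I'$ be the orientation of $\eta_0$ which agrees with $\EE_I$ above $T$, and which contains the prime divisors of $\mm$ if $\ell\notin I$ and those of $\overline\mm$ if $\ell\in I$.

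We claim that
\begin{equation}\label{idele}
\rho_I\,(2\eta)_{\EE_I}\,(2\eta_0)_{\EE_I'}^{-1}\in U.
\end{equation}
Away from $M$ this idele is a unit, since $\alpha\mm=\fl$. At a prime $\qq\mid M$ with $\qq\notin\EE_I$, its component is $\rho_I$, which is $1$ modulo $M$. At a prime $\qq\mid M$ in $\EE_I$, its component is $\rho_I\eta/\eta_0=1/\overline{\rho_I}$. This is also $1$ modulo $M$, because $\overline\qq\notin\EE_I$. The claim follows.

If $p\mid M$ and $p\notin T$, then $\eta/\eta_0\in1+M\Z_p$. Hence $\Z_p+\Z_p(h+\eta)=\Z_p+\Z_p(h+\eta_0)$ for $h\in H$, and so $L_{\EE_I,h}(\eta)=L_{\EE_I',h}(\eta_0)$. By \eqref{homog} and \eqref{idele},
$$
C_{\EE_I}(\eta,n)=\rho_I^\kappa\,C_{\EE_I'}(\eta_0,r).
$$
Inserting this into \eqref{split}, we see that $S(y,n)$ is a non-zero multiple of
$$
\sum_{I\subseteq T\cup\{\ell\}}C_{\EE_I'}(\eta_0,r)\prod_{p\in I}\xi_p.
$$
The coefficients here do not depend on $n$, $\alpha$, or the $\nu_p$, and the constant term is $C_{\EE_0}(\eta_0,r)\neq0$.
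\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
Let $n\ge2$ with $n\equiv r\pmod M$. For $p\in T$ and $\nu\ge0$, put
$$
\theta_p(\nu):=2n\iota_\pp(\eta_0)p^{-m\nu}\in\Q_p,\qquad
\xi_p(\nu):=\left(\frac{\overline{\pi_p}}{\pi_p}\right)^{\kappa\nu}e_p(\theta_p(\nu)).
$$
If $\kappa\ne0$, let $\mu_p:=0$. If $\kappa=0$, let $\mu_p\ge0$ be minimal with $\theta_p(\mu_p)\notin\Z_p$, so that $p^{m\mu_p}\ll|n|_p^{-1}$. In both cases
\begin{equation}\label{distinct}
\xi_p(\mu_p)\neq\xi_p(\mu_p+1).
\end{equation}
Indeed, for $\kappa\ne0$ the quotient is not a root of unity, and for $\kappa=0$ the two numbers are roots of unity of different orders. Moreover, there is a $B$, independent of $n$, with $B\ge\ord_p(M)$ and $p^B\theta_p(\mu_p+1)\in\Z_p$ for all $p\in T$.

Fix $(\nu_p)\in\prod_{p\in T}\{\mu_p,\mu_p+1\}$. Besides $\alpha\equiv1\pmod M$, we impose the compatible conditions
$$
\alpha\prod_{p'\in T\setminus\{p\}}\pi_{p'}^{\nu_{p'}}\equiv1\pmod{p^B}\qquad(p\in T).
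$$
Then $p^{m\nu_p}\eta/\eta_0\in1+p^B\Z_p$, so that $\xi_p=\xi_p(\nu_p)$ in Lemma \ref{transport}. The ideals $\alpha\mm$ fill a ray class to a modulus which is independent of $n$. By the prime ideal theorem for ray classes \cite{lan}, the primes $\ell\le X$ which are norms of ideals in this class satisfy $\sum\log\ell\gg X$ for large $X$.

If $\kappa\ne0$, choose two such primes $\ell\neq\ell'$ of size $O(1)$. Up to a root of unity, $\xi_\ell/\xi_{\ell'}$ generates the non-trivial ideal $\big(\overline\fl\fl'/\fl\overline{\fl'}\big)^\kappa$, so $\xi_\ell\ne\xi_{\ell'}$. If $\kappa=0$, choose two such primes of size $O(\log n)$ which do not divide $n$. Then $\xi_\ell$ and $\xi_{\ell'}$ are roots of unity of orders $\ell$ and $\ell'$, so again they differ.

We have now chosen $2^{|T|+1}$ values of $y$, all satisfying the required lower bound. Suppose that $S(y,n)$ vanishes at each of them. For every $(\nu_p)$, the polynomial $G((\xi_p(\nu_p))_p,Y)$ then has degree at most one and two roots, so it is zero. By \eqref{distinct}, the same argument applies to each variable $X_p$ in turn. Hence $G=0$, a contradiction.

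It remains to treat $N=1$ and $b\neq0$. It suffices to find $\eta_0$ and $\EE_0$ such that $T$ is empty and $C_{\EE_0}(\eta_0,r)\ne0$ for every $r$. Among the points in the support of $b$, choose one whose primitive quadratic form has discriminant $DF_0^2$ with $F_0$ maximal. This form represents a prime $\ell_0\nmid M$ (\cite{cox}, Theorem 9.12). So the support contains a point
$$
z_0=\frac{-a_0+F_0\sqrt D}{2\ell_0}\qquad(a_0\in\Z).
$$
For $\eta_0:=F_0\sqrt D/(2\ell_0)$ the set $T$ is empty. Consider any point of the support on the same line, and suppose that its primitive form has discriminant $DF_1^2$ and leading coefficient $A$. Then $F_1\ell_0=F_0A$, so $F_0\mid F_1$, and hence $F_1=F_0$ and $A=\ell_0$. The real part of this point is therefore $\pm a_0/(2\ell_0)$ modulo $\Z$. Since $\ell_0\nmid a_0$, the two possibilities do not differ by an element of $M^{-1}\Z$, so they belong to different orientations. If $\EE_0$ is the orientation of $z_0$, then the sum $C_{\EE_0}(\eta_0,r)$ has exactly one non-zero term.
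\end{proof}

We next show that the highest line which does not cancel dominates everything below it.

\begin{prop}\label{cm}
Suppose that all poles of $f\in\MM_k(N)$ are CM-points. There are $M\in\N$ and $c>0$ such that the following hold on every polar class modulo $M$.
\begin{itemize}
\item[(i)] If $k$ is odd or $k\le0$, then $a(n)$ satisfies \eqref{asym}.
\item[(ii)] If the $a(n)$ are algebraic, then $|a(n)|\ge\exp(cn/(n_M\log n))$ for all large $n$ with $n_M\le n^{1/5}$.
\item[(iii)] We have $a(n)\ne0$ for all large $n$ with $n_M\le n^{1/5}$.
\end{itemize}
If $N=1$ and $f$ has a pole, then every class is polar, and {\rm(ii)} and {\rm(iii)} hold with $n_M$ replaced by $1$.
\end{prop}

\begin{proof}
By \eqref{bmod}, Proposition \ref{layer} applies to each $b_s$, with $\kappa=k-2s$. Let $M$ be a common multiple of the resulting moduli. By Lemma \ref{residue} (ii), a class $r\pmod M$ is polar if and only if it is active for some $b_s$.

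Suppose first that it is active for some $s\neq k/2$. This is automatic for a polar class if $k$ is odd or $k\le0$. Then there is a finite set of heights such that, for every $n\ge2$ in the class, the largest $y$ with some $S_s(y,n)\ne0$ belongs to this set. Each sum $S_s(y,n)$ is periodic in $n$. After splitting the class into finitely many subclasses, we may therefore assume that this largest $y$ and the values $S_s(y,n)$ do not depend on $n$. Lemma \ref{residue} (i), with $v$ slightly below $y$, now gives \eqref{asym}. This proves (i), and also (ii) on these classes.

Now suppose that the class is active only for $s=k/2$, and that the $a(n)$ are algebraic. We work with $g:=f_{r,M}$, and $b_s$ now refers to $g$. All poles of $g$ have order exactly $s$. At a pole $z$, the modular function
$$
g(\tau)\left(\frac{j(\tau)-j(z)}{\Theta j(\tau)}\right)^s
$$
takes a non-zero rational multiple of $(2\pi i)^sb_s(z)$ as its value. So $(2\pi i)^sb_s(z)$ is algebraic by Lemma \ref{rational} (ii). By \eqref{bmod}, it takes only finitely many values.

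Let $y$ be maximal with $S_s(y,n)\ne0$. Then $y\ll1$, and Proposition \ref{layer} gives
\begin{equation}\label{ylow}
y\gg\frac1{n_M\log n}\ge\frac{1}{n^{1/5}\log n}.
\end{equation}
By \eqref{integral}, the real parts of the poles at height $y$ have a common denominator of size $O(1/y)$. Thus $(2\pi i)^sS_s(y,n)$ is a non-zero algebraic number of degree $O(1/y)$, with bounded denominator and with conjugates of size $O(1/y)$. Taking its norm, we obtain
\begin{equation}\label{Slow}
|S_s(y,n)|\ge\exp\left(-Cy^{-3/2}\right).
\end{equation}

The poles of $g$ have bounded discriminants, so there is an $E\in\N$ with $E\im(z)^{-2}\in\Z$ for every pole $z$. Define $v$ by $v^{-2}=y^{-2}+1/(2E)$. Then $v\asymp y$ and $y-v\gg y^3$, and no pole has imaginary part in $[v,y)$. Moreover, the line $\im(\tau)=v$ has hyperbolic distance $\gg v^2$ from all poles. The function $\im(\tau)^{k/2}|g(\tau)|$ is invariant under $\Gamma_1(NM^2)$. It grows like a power of the inverse distance near the poles, and at most linearly exponentially at the cusps. Every $\SL_2(\Z)$-translate of a point on our line has imaginary part at most $\max(v,1/v)$. It follows that
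\begin{equation}\label{line}
|g(\tau)|\le e^{C/v}\qquad\text{for }\im(\tau)=v.
\end{equation}
Lemma \ref{residue} (i) now yields
$$
a(n)=e^{2\pi ny}\left(R_s(n,y)S_s(y,n)+O\left(\exp\left(C/y-cny^3\right)\right)\right).
$$
By \eqref{ylow}, we have $ny^{9/2}\to\infty$. So $|R_s(n,y)|\gg1$, and the error term is negligible against \eqref{Slow}. Hence $|a(n)|\ge e^{\pi ny}$ for large $n$, which proves (ii). For $N=1$, the same argument applies with $y\gg1/\log n$ in place of \eqref{ylow}.

For (iii), Lemma \ref{rational} (i) lets us write $f=\sum_ic_if_i$. Here the $c_i$ are linearly independent over $\Qbar$, and the $f_i\in\MM_k(N)$ have algebraic coefficients and poles only at CM-points. If $a(n)=0$, then the $n$-th coefficient of every $f_i$ vanishes. A class which is polar for $f$ is polar for some $f_i$. So (iii) follows from (ii), applied to the $f_i$.
\end{proof}

\begin{remark}
To see that the bound in Theorem \ref{levelone} is sharp, take a CM-point $z$ with $j(z)\notin\R$ and let
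$$
f(\tau):=\Theta\log\frac{j(\tau)-j(z)}{j(\tau)-\overline{j(z)}}\in\MM_2(1).
$$
Its poles are simple, and $b_1(-x+iy)=-b_1(x+iy)$. Let $n$ be the least common multiple of $1,\dots,A$, so that $\log n\sim A$. For a suitable $C$, we have $e(-nx)=1$ at all poles with $y\ge C/A$. Hence $S_1(y,n)=0$ for these $y$. Choosing $v\asymp1/A$ with $v\ge C/A$ and $Ev^{-2}\in\frac12+\Z$, we get $|a(n)|\le\exp(O(n/\log n))$ from \eqref{line}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{example}]
The function $u$ is a Hauptmodul for $\Gamma_0(2)=\Gamma_1(2)$, with values $0$ and $\infty$ at the cusps, and $j=(1+256u)^3/u$. Put
$$
h:=\frac{\Theta u}{1+47u+4096u^2}=q+q^2-4371q^3+q^4+O\left(q^5\right),
$$
and let $\omega,\overline\omega$ be the non-real roots of $1+47X+4096X^2$. The form $h$ is holomorphic at the cusps and is a constant multiple of $\Theta\log\Psi$, where $\Psi:=(u-\omega)/(u-\overline\omega)$. Since
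$$
(1+256u)^3+3375u=(1+4096u)\left(1+47u+4096u^2\right),
$$
its poles satisfy $j=-3375$, so they are CM-points of discriminant $-7$. (The divisor of $\Psi$ is a twisted Heegner divisor of the kind studied by Bruinier and Ono \cite{bo}.)

In terms of the Hauptmodul $w:=(\Delta(4\tau)/\Delta(\tau))^{1/3}$ for $\Gamma_0(4)$, we have $u(\tau)=w(1+16w)$ and $u(2\tau)=w^2/(1+16w)$. It follows that $u(\frac\tau2)$ and $u(\frac{\tau+1}2)$ are the roots of $X^2-(48u+4096u^2)X-u$, where $u=u(\tau)$. Evaluating this polynomial at $\omega$ gives
$$
\left(u\left(\tfrac\tau2\right)-\omega\right)\left(u\left(\tfrac{\tau+1}2\right)-\omega\right)=-\omega(u-\omega)(1+4096u),
$$
and likewise for $\overline\omega$. Thus $\Psi(\frac\tau2)\Psi(\frac{\tau+1}2)$ is a constant multiple of $\Psi(\tau)$. Taking logarithmic derivatives, we find that $h$ is fixed by $U_2$. The same is true of
$$
2E_2(2\tau)-E_2(\tau)=1+24\sum_{n\ge1}\sum_{\substack{d\mid n\\ d\text{ odd}}}d\,q^n.
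$$
Hence $a(2n)=a(n)$ for all $n$, and $a(1)=0$.

The three highest points of discriminant $-7$ modulo $\Z$ are $\frac{1+\sqrt{-7}}2$ and $\frac{\pm1+\sqrt{-7}}4$. They are inequivalent under $\Gamma_0(2)$. Indeed, this group preserves the parity of the first coefficient of a quadratic form, and also the middle coefficient modulo $4$ if the first one is even. At the first point $u$ is real, so it takes the values $\omega$ and $\overline\omega$ at the other two. These two are therefore the highest poles of $f$, and their residues are opposite. By Lemma \ref{residue} (i),
$$
|a(n)|\asymp e^{\pi\sqrt7n/2}\qquad\text{for large odd $n$.}
$$
This proves the description of the vanishing coefficients. The class $2^\nu\pmod M$ contains all $2^\nu n$ with $n\equiv1\pmod{2M}$, along which the coefficients grow exponentially. So $f_{2^\nu,M}$ is not a holomorphic modular form. As it is holomorphic at the cusps, it has a pole.
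\end{proof}

\section{Poles without Complex Multiplication}\label{sec4}

Let $f\in\MM_k(N)$ be arbitrary, and let $\mathcal J$ be the finite set of $j$-invariants of those poles which are not CM-points. By Subsection \ref{modpol}, there are only finitely many $d$ for which $\Phi_{d^2}$ has a zero in $\mathcal J\times\mathcal J$. Let $M_0$ be a common multiple of them. If two such poles differ by a rational number, then this number lies in $M_0^{-1}\Z$. We fix a class $r\pmod{M_0}$ and put $g:=f_{r,M_0}$.

For a pole with transcendental $j$-invariant we pass to a non-archimedean field, following an idea of Lech \cite{lech}. We choose a field of residue characteristic zero, over which the pole becomes a Tate curve.

\begin{prop}\label{trans}
If $g$ has a pole $z_0$ with $j(z_0)\notin\Qbar$, then $a(n)\ne0$ for all large $n\equiv r\pmod{M_0}$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the ring of weakly holomorphic functions in $\MM_0(NM_0^2)$ with algebraic coefficients. By Lemma \ref{rational} (ii), evaluation at $z_0$ is injective on $\mathcal R$. So we may send each number $h(z_0)$, for $h\in\mathcal R$, to the Fourier series of $h$ with $q$ replaced by a variable $t$. This is an embedding of a countable subring of $\C$ into the algebraically closed field $\Omega$ of complex Puiseux series in $t$. We extend it to an embedding $\sigma\colon\C\to\Omega$, which is the identity on $\Qbar$.

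We use the $t$-adic absolute value on $\Omega$, and let $\sigma$ act on $q$-series through their coefficients. For a $\C$-linear combination $A$ of elements of $\mathcal R$, the series $A^\sigma$ has bounded coefficients, and its value at $q=t$ is $\sigma(A(z_0))$.

The modular function $\Delta^k/g^{12}$ vanishes at $z_0$. It is therefore a quotient $A_1/A_2$ of regular functions on the affine modular curve, with $A_1(z_0)=0$ and $A_2(z_0)\neq0$. Both are $\C$-linear combinations of elements of $\mathcal R$, by Lemma \ref{rational} (i). If $g^\sigma$ had bounded coefficients, we could put $q=t$ in
$$
A_1^\sigma\,(g^\sigma)^{12}=A_2^\sigma\,\Delta^k.
$$
The left-hand side would vanish and the right-hand side would not. Hence $\sigma(a(n))$ is unbounded on the class $r\pmod{M_0}$.

Write $f=A/B(j)$ as in Lemma \ref{rational} (i). The coefficients of $A^\sigma$ and the roots of $B^\sigma$ lie in a field $\C((t^{1/m}))$. Let $\mathcal B$ be the ring of Laurent series in $q$ over this field with bounded coefficients, so that $A^\sigma\in\mathcal B$. If $|\alpha|\le1$, then $j(q)-\alpha$ is a unit in $\mathcal B$. If $|\alpha|>1$, then by Weierstrass preparation it is a unit times $q-q_\alpha$, where $0<|q_\alpha|<1$ and $j(q_\alpha)=\alpha$. Repeated division with remainder by these linear factors gives
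\begin{equation}\label{tate}
\sigma(a(n))=\sum_iP_i(n)q_i^{-n}+O(1)
\end{equation}
with polynomials $P_i$ and finitely many $q_i$, where $|q_i|<1$ and $j(q_i)\in\sigma(\mathcal J)$. Here we used that CM-points have algebraic $j$-invariants, whose images have absolute value at most $1$.

If $q_i/q_{i'}$ is a root of unity, then its order divides $M_0$ by \eqref{root}. On our class we may thus combine terms and assume that no such quotient with $i\neq i'$ is a root of unity, and that all $P_i$ are non-zero. The sum in \eqref{tate} is not empty, because $\sigma(a(n))$ is unbounded. Let $q_1,\dots,q_l$ be the $q_i$ of least absolute value, and put $u_i:=q_1/q_i$. Then
$$
q_1^n\sigma(a(n))=W(n)+o(1),\qquad W(n):=\sum_{i=1}^lP_i(n)u_i^n.
$$

It remains to bound $|W(n)|$ from below. Write $u_i=\lambda_i\exp(w_i)$ with $\lambda_i\in\C^\times$ and $|w_i|<1$. The coefficient of any power of $t$ in $W(n)$ has the form $\sum_ip_i(n)\lambda_i^n$ with complex polynomials $p_i$. Split our class into progressions on which $(\lambda_i/\lambda_{i'})^n$ is constant whenever $\lambda_i/\lambda_{i'}$ is a root of unity. Since no quotient of two of the $u_i$ is a root of unity, $W$ does not vanish identically on any of these progressions. On each of them, the coefficient of some fixed power of $t$ is therefore not identically zero. By the Skolem-Mahler-Lech theorem, this coefficient vanishes only finitely often. Hence $|W(n)|\gg1$ for large $n$, as required.
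\end{proof}

\begin{proof}[Proof of Theorem \ref{levelone}]
If all poles are CM-points, then Proposition \ref{cm} applies. Otherwise $f$ has a pole $z_1$ with $j(z_1)\notin\Qbar$. Let $m$ be maximal such that $\Phi_m(j(z),j(z_1))=0$ for some pole $z$. By the elementary divisor theorem, we may replace $z$ and $z_1$ by $\SL_2(\Z)$-equivalent points and assume that $z=mz_1$. For a reduced fraction $a/d$ with $d>1$, we have
$$
z+\frac ad=\begin{pmatrix}dm&a\\0&d\end{pmatrix}z_1.
$$
This matrix is primitive of determinant $d^2m>m$, so $z+a/d$ is not a pole. By \eqref{sieve}, every $f_{r,M_0}$ then has a pole at $z$, and Proposition \ref{trans} applies to all classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levelN}]
The poles of $g=f_{r,M_0}$ are rational translates of poles of $f$, so $g$ satisfies \eqref{star}. Either Proposition \ref{trans} applies to $g$, or all of its poles are CM-points and Proposition \ref{cm} applies. We take for $M$ a common multiple of $M_0$ and the moduli arising in the second case.
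\end{proof}

\begin{proof}[Proof of Corollary \ref{sml}]
Take $M$ as in Theorem \ref{levelN}. If $r\pmod M$ is not polar, then $f_{r,M}$ is a holomorphic modular form of weight $k\le0$. It is thus constant, and $a(n)=0$ for all $n\ge1$ in the class. The polar classes are covered by Theorem \ref{levelN} (i).
\end{proof}

We finally consider the poles excluded by \eqref{star}. Here we combine a Liouville inequality with Szemer\'edi's cube argument \cite{sze}.

\begin{prop}\label{alg}
Suppose that all poles of $g$ have algebraic $j$-invariant, and that one of them is not a CM-point. Then there is a $\delta>0$ such that $a(n)=0$ for only $O(X^{1-\delta})$ positive integers $n\le X$ with $n\equiv r\pmod{M_0}$.
\end{prop}

\begin{proof}
Let $z_0$ be a pole of $g$ which is not a CM-point. We apply Lemma \ref{residue} (i) to $g$ with a fixed $v<\im(z_0)$. Each pole $z$ above this height contributes a non-zero polynomial in $n$ times $e(-nz)$. After splitting our class into finitely many progressions, we can combine the poles which differ by rational numbers. The poles in $z_0+\Q$ are exactly the points of $z_0+M_0^{-1}\Z$. Their contributions are all equal, since $g(\tau+1/M_0)=e(r/M_0)g(\tau)$. So at least one term survives on each progression.

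Fix a progression, and let $z_i=x_i+iy$ for $1\le i\le l$ represent the surviving terms of greatest height. Then
$$
e^{-2\pi ny}a(n)=W(n)+O\left(e^{-cn}\right),\qquad W(n):=\sum_{i=1}^lP_i(n)\lambda_i^n,
$$
where $\lambda_i:=e(-x_i)$, the $P_i$ are non-zero polynomials, and the $x_i$ are distinct modulo $\Q$. We claim that
\begin{equation}\label{liouville}
\left|\lambda_1^d-\lambda_i^d\right|\ge\exp\left(-Cd^3\right)\qquad(i\ne1,\ d\in\N).
\end{equation}
Let $a$ be an integer nearest to $d(x_1-x_i)$, and put $z':=z_i+a/d$. Then $0<|z'-z_1|\ll|\lambda_1^d-\lambda_i^d|$. We may assume that $z'$ lies in a small fixed neighborhood of $z_1$, so that $0<|j(z')-j(z_1)|\ll|z'-z_1|$. The number $j(z')-j(z_1)$ is a root of $\Phi_m(Y+j(z_1),j(z_i))$ for some $m\le d^2$. By Subsection \ref{modpol}, this polynomial in $Y$ has degree $O(d^3)$, and its coefficients lie in a fixed number field and have logarithmic height $O(d^3)$. Its non-zero roots therefore have absolute value at least $\exp(-Cd^3)$, which gives \eqref{liouville}.

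Put $L:=\sum_i(\deg P_i+1)-1$ and $\delta:=2^{-L-3}$. Let $Z$ be the set of $n\in[X,2X]$ in our progression with $a(n)=0$. Suppose that $X$ is large and $|Z|\ge X^{1-\delta}$. Then $Z$ has density $\gg X^{-\delta}$ in some block of $H:=\lfloor X^{1/4}\rfloor$ consecutive integers. If a subset $A$ of this block has $\rho H\ge2$ elements, then counting pairs shows that $|A\cap(A-d)|\ge\rho^2H/4$ for some $1\le d<H$. We can apply this $L$ times, since the density stays $\gg X^{-1/8}$. We obtain $n_0$ and $1\le d_1,\dots,d_L<H$ such that
$$
n_0+\sum_{\nu\in I}d_\nu\in Z\qquad\text{for all }I\subseteq\{1,\dots,L\}.
$$

Let $\mu_1,\dots,\mu_L$ be a list in which $\lambda_1$ occurs $\deg P_1$ times and every other $\lambda_i$ occurs $\deg P_i+1$ times. Apply to $W$ the $L$ operators
$$
V(n)\longmapsto V(n+d_\nu)-\mu_\nu^{d_\nu}V(n),
$$
and evaluate at $n_0$. Only values of $W$ on $Z$ occur, so the result is $O(e^{-cX})$. On the other hand, the operators annihilate the terms with $i\neq1$. They turn $P_1(n)\lambda_1^n$ into a sequence of constant absolute value
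$$
\gg\prod_{\mu_\nu\ne\lambda_1}\left|\lambda_1^{d_\nu}-\mu_\nu^{d_\nu}\right|\ge\exp\left(-CX^{3/4}\right),
$$
by \eqref{liouville}. This is a contradiction for large $X$. Summing over dyadic intervals and over the progressions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $g=f_{r,M_0}$ has a pole which is not a CM-point, then Proposition \ref{trans} or Proposition \ref{alg} applies. Otherwise we use Proposition \ref{cm} (iii), and we choose $M$ as in the proof of Theorem \ref{levelN}. It remains to count the $n\in[X,2X]$ with $n_M>n^{1/5}$. With $d$ running over the integers composed of primes dividing $M$, their number is at most
$$
\sum_{d>X^{1/5}}\frac{2X}{d}\le2X^{9/10}\sum_dd^{-1/2}\ll X^{9/10}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{akn} T. Asai, M. Kaneko, and H. Ninomiya, {\it Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Paul. {\bf 46} (1997), 93--101.

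\bibitem{bbhk} K. Banerjee, K. Bringmann, B. Heim, and B. Kane, {\it On sign patterns of Fourier coefficients of theta quotients}, arXiv:2610.41569.

\bibitem{bell} J. P. Bell, {\it The Skolem-Mahler-Lech theorem}, Doc. Math., Extra Volume Mahler Selecta (2019), 173--178.

\bibitem{ben} P. Bengoechea, {\it Meromorphic analogues of modular forms generating the kernel of Shintani's lift}, Math. Res. Lett. {\bf 22} (2015), 337--352.

\bibitem{bby} B. Berndt, P. Bialek, and A. Yee, {\it Formulas of Ramanujan for the power series coefficients of certain quotients of Eisenstein series}, Int. Math. Res. Not. (2002), 1077--1109.

\bibitem{bk} K. Bringmann and B. Kane, {\it Ramanujan and coefficients of meromorphic modular forms}, J. Math. Pures Appl. {\bf 107} (2017), 100--122.

\bibitem{bo} J. H. Bruinier and K. Ono, {\it Heegner divisors, $L$-functions and harmonic weak Maass forms}, Ann. of Math. {\bf 172} (2010), 2135--2181.

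\bibitem{coh} P. Cohen, {\it On the coefficients of the transformation polynomials for the elliptic modular function}, Math. Proc. Cambridge Philos. Soc. {\bf 95} (1984), 389--402.

\bibitem{cox} D. A. Cox, {\it Primes of the form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{di} F. Diamond and J. Im, {\it Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. {\bf 17}, Amer. Math. Soc., 1995, 39--133.

\bibitem{hr} G. H. Hardy and S. Ramanujan, {\it On the coefficients in the expansions of certain modular functions}, Proc. Roy. Soc. London Ser. A {\bf 95} (1918), 144--155.

\bibitem{hn} B. Heim and M. Neuhauser, {\it Asymptotic expansion of Fourier coefficients of reciprocals of Eisenstein series}, arXiv:2101.07309.

\bibitem{lan} E. Landau, {\it \"Uber Ideale und Primideale in Idealklassen}, Math. Z. {\bf 2} (1918), 52--154.

\bibitem{lech} C. Lech, {\it A note on recurring series}, Ark. Mat. {\bf 2} (1953), 417--421.

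\bibitem{leh} D. H. Lehmer, {\it The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. {\bf 14} (1947), 429--433.

\bibitem{mcg} D. A. McGady, {\it $L$-functions for meromorphic modular forms and sum rules in conformal field theory}, arXiv:1806.09874.

\bibitem{pz} V. Pa\c{s}ol and W. Zudilin, {\it Magnetic (quasi-)modular forms}, Nagoya Math. J. {\bf 248} (2022), 849--864.

\bibitem{pet} H. Petersson, {\it Konstruktion der Modulformen und der zu gewissen Grenzkreisgruppen geh\"origen automorphen Formen von positiver reeller Dimension und die vollst\"andige Bestimmung ihrer Fourierkoeffizienten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1950), 417--494.

\bibitem{sch} T. Schneider, {\it Arithmetische Untersuchungen elliptischer Integrale}, Math. Ann. {\bf 113} (1937), 1--13.

\bibitem{sze} E. Szemer\'edi, {\it On sets of integers containing no four elements in arithmetic progression}, Acta Math. Acad. Sci. Hungar. {\bf 20} (1969), 89--104.

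\end{thebibliography}

\end{document}
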